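\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Sn}{\mathbb S^n}
\newcommand{\cL}{\mathcal L}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\fr}{\mathfrak r}
\newcommand{\vt}{\vartheta}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title[High powers of curvature and reflection symmetry]
{Flows by high powers of curvature of convex hypersurfaces with reflection symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $M_0\subset\R^{n+1}$ be a smooth, closed, strictly convex hypersurface which is symmetric in the coordinate hyperplanes, or in any $n+1$ hyperplanes with independent normals. We study the flow $\partial_tX=-\sigma_k^\alpha\nu$ starting from $M_0$, with no assumption on pinching or eccentricity. We prove that $M_0$ contracts to a round point, in every dimension and for every $1\le k\le n$, whenever $k\alpha\ge100$. The same constant works for the powers of every inverse-concave speed whose dual vanishes on the boundary of the positive cone. For large $k$, and all $n\ge k$, the threshold $100$ can be replaced by any number greater than one. In both cases the normalized hypersurfaces converge smoothly and exponentially to the unit sphere.
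\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A basic question about a contracting curvature flow
\[
\partial_tX=-F(\kappa)\nu
\]
is whether it shrinks every closed convex hypersurface of $\R^{n+1}$ to a round point. When $F$ is homogeneous of degree one, the answer is yes for a large class of speeds. It includes the mean curvature (Huisken \cite{Hui}), the $n$-th root of the Gauss curvature (Chow \cite{Chow}), and all the speeds $\sigma_k^{1/k}$ (Andrews \cite{And07}), where $\sigma_k$ is the $k$-th elementary symmetric function of the principal curvatures. The proofs rest on the preservation of curvature pinching.

In degree greater than one, the case that is fully understood is the flow by $K^\alpha$. Firey \cite{Firey} treated centrally symmetric surfaces for $\alpha=1$, and Andrews \cite{And99} removed the symmetry. Guan--Ni \cite{GN}, Andrews--Guan--Ni \cite{AGN} and Brendle--Choi--Daskalopoulos \cite{BCD} settled all dimensions and all $\alpha>1/(n+2)$, by means of an entropy that is special to the Gauss curvature.

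Much less is known for $\sigma_k^\alpha$ with $k<n$ and $k\alpha>1$. Sufficiently pinched hypersurfaces become round, by Schulze \cite{Sch} for $k=1$, Alessandroni--Sinestrari \cite{AS} for $k=2$, and Andrews--McCoy \cite{AM} for general speeds. Alessandroni and Sinestrari conjectured that their pinching assumption is unnecessary. Without pinching, Schulze--Schn\"urer \cite{Sch} treated surfaces moving by $H^\alpha$ with $1\le\alpha\le5$, and Li--Wang--Wu \cite{LWW} treated axially symmetric hypersurfaces for $\alpha$ in a bounded interval. Very recently Luo--Wei--Zhang--Zhou \cite{LWZZ} found an entropy for the exponent $\alpha=1$ and proved roundness for all strictly convex initial data in that case. For other exponents it is known that closed strictly convex self-similar solutions are spheres \cite{GLM,GLW}, but this does not imply convergence.

Another way to reach all exponents is to put a radial weight in the speed. Sheng--Sheng--Yang \cite{SSY} proved roundness in a hemisphere for every $k$ and $\alpha$, when $\sigma_k^\alpha$ is multiplied by a suitable weight vanishing to order at least $1+k\alpha$ at the centre. There the weight is what controls the shape, and the argument does not extend to a constant weight.

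In this paper we study the unweighted problem in Euclidean space,
\begin{equation}\label{eq:flow}
\begin{cases}
\dfrac{\partial X}{\partial t}=-f(\kappa)^p\,\nu,\\[2mm]
X(\cdot,0)=X_0,
\end{cases}
\end{equation}
where $n\ge2$, $\nu$ is the outward unit normal, $f$ is homogeneous of degree one, and $p>1$. Like Firey, we assume a finite symmetry of the initial hypersurface. Under this assumption we prove roundness for an unbounded range of degrees, with a threshold that depends neither on the dimension, nor on the speed, nor on the initial shape.

\subsection{The speed and symmetry conditions}
Throughout, $f$ is a smooth, positive, symmetric function on the positive cone $\Gamma_+\subset\R^n$. It is homogeneous of degree one, with $\partial f/\partial\kappa_i>0$ and $f(1,\dots,1)=1$. We assume that the dual function $f_*(r)=f(r_1^{-1},\dots,r_n^{-1})^{-1}$ satisfies
\begin{equation}\label{eq:speed}
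f_*\text{ is concave and extends continuously by zero to }\partial\Gamma_+.
\end{equation}
Up to constant factors, examples are $\sigma_k^{1/k}$ for $1\le k\le n$, the norm of the second fundamental form, and the functions $(\sum\kappa_i^s)^{1/s}$ with $s>0$. The flow by $\sigma_k^\alpha$ is the case $p=k\alpha$ of the first example.

A \emph{mirror} of $M_0$ is a hyperplane such that reflection in it preserves $M_0$. We assume that
\begin{equation}\label{eq:sym}
M_0\text{ has }n+1\text{ mirrors with linearly independent normals.}
\end{equation}
This class is familiar in convex geometry \cite{BF}. It contains all ellipsoids, the boundaries of all unconditional bodies, and all hypersurfaces with the symmetries of a regular simplex. Unlike axial symmetry, \eqref{eq:sym} does not reduce the number of variables. It also allows arbitrarily long or thin shapes, with $n+1$ different length scales.

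\subsection{Main results}

\begin{theorem}\label{thm:main}
Let $f$ satisfy \eqref{eq:speed}, and let $p\ge100$. Let $M_0\subset\R^{n+1}$ be a smooth, closed, strictly convex hypersurface satisfying \eqref{eq:sym}. Then the solution $M_t$ of \eqref{eq:flow} remains smooth and strictly convex until it contracts to a point $o$ at a finite time $T$. The normalized hypersurfaces
\[
\bigl((p+1)(T-t)\bigr)^{-\frac1{p+1}}(M_t-o)
\]
converge to the unit sphere in $C^\infty$, exponentially in the variable $-\log(T-t)$.

In particular, the flow by $\sigma_k^\alpha$ contracts $M_0$ to a round point whenever $1\le k\le n$ and $\alpha\ge100/k$.
\end{theorem}

\begin{theorem}\label{thm:largek}
For every $p_1>1$ there is an integer $k_0$, depending only on $p_1$, with the following property. If $f$ satisfies \eqref{eq:speed} and
\begin{equation}\label{eq:spread}
\kappa_i\frac{\partial f}{\partial\kappa_i}\le\frac f{k_0}\quad\text{on }\Gamma_+,\qquad i=1,\dots,n,
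\end{equation}
then the conclusions of Theorem~\ref{thm:main} hold for all $p\ge p_1$.

In particular, the flow by $\sigma_k^\alpha$ contracts every $M_0$ as above to a round point whenever $k_0\le k\le n$ and $\alpha\ge p_1/k$.
\end{theorem}

\begin{remark}[What is not proved]
The theorems do not settle the round point problem in full. Our proof uses \eqref{eq:sym} in an essential way, and for small $k$ it gives nothing in the range $1<k\alpha<100$. The constant $100$ has not been optimized. It was chosen so that the inequalities of Section~\ref{sec:high} can be checked by hand.
\end{remark}

\subsection{Outline of the proof}
At each point of $M_t$ let $R$ be the radius of the smallest tangent ball enclosing $M_t$. Touching balls of this kind come from the non-collapsing estimates of Sheng--Wang \cite{SW} and Andrews \cite{And12}. The differential inequality for $R$ (Lemma~\ref{lem:R}) is the degree-$p$ form of the two-point computations of Andrews--Langford--McCoy \cite{ALM} and Andrews--Langford \cite{AL}, with the gradient term retained as in Brendle \cite{Bre}.

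In degree one, $R$ is compared with $1/f$. For $p>1$ this produces a term $|\nabla f|^2$ of the wrong sign. We compare $R$ instead with the radii $q_j$ of the tangent spheres that pass through the mirror images of the point. These radii involve no curvature, so $\nabla f$ never appears. The main step is to construct convex functions $h_a$, $0<a<1$, such that the scale-invariant inequality
\[
\sum_j\nu_j^2\,h_a\Bigl(1-\frac{q_j}R\Bigr)<0
\]
is preserved and improves at a definite rate. Here $\nu_j$ are the components of $\nu$ along the mirror normals. Every $M_0$ satisfies the inequality for $a$ close to $1$, and only spheres satisfy it for all $a$. Section~\ref{sec:barrier} reduces its preservation to an algebraic estimate, which is proved in Sections~\ref{sec:high} and~\ref{sec:largek} for the two theorems. Section~\ref{sec:decay} drives $a$ to zero exponentially, and Section~\ref{sec:proof} deduces smooth convergence.

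\subsection*{Notation}
We write $F=f^p$ and $\gamma=1-1/p$. The connection $\nabla$ is that of the unit sphere $\Sn$. The index $l$ labels principal directions and the index $j$ labels mirrors. Constants $c,C>0$ may change from line to line.

\section{Preliminaries}

\subsection{The support function}
Let $[0,T)$ be the maximal interval on which \eqref{eq:flow} has a smooth strictly convex solution. Comparison with spheres shows that $T<\infty$. Let $u(z,t)$, $z\in\Sn$, be the support function of $M_t$. The point with normal $z$ is $X=uz+\nabla u$. The tensor $\fr=\nabla^2u+u\,\mathrm{Id}$ has the principal radii $r_l=1/\kappa_l$ as its eigenvalues, and $\nabla\fr$ is totally symmetric. The flow is equivalent to
\begin{equation}\label{eq:support}
\partial_tu=-F,\qquad F=f_*(\fr)^{-p}.
\end{equation}
By \eqref{eq:speed}, $F$ is a convex function of $\fr$. Put
\[
A^{il}=-\frac{\partial F}{\partial\fr_{il}},\qquad \cL=\partial_t-A^{il}\nabla_i\nabla_l .
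\]
At a given point we use an orthonormal frame $\mathbf e_l$ in which $\fr$ is diagonal. Then $A$ is diagonal with entries $A^l>0$, and
\begin{equation}\label{eq:euler}
\sum_lA^lr_l=pF,\qquad \tr A\ge pF^{1+1/p}.
\end{equation}
The inequality holds because concavity gives $\sum_l\partial f_*/\partial r_l\ge1$.

\subsection{The enclosing radius and the mirror radii}
The ball of radius $r$ centred at $X(z)-rz$ encloses $M_t$ if and only if $r\ge R(z,t)$, where
\begin{equation}\label{eq:R}
R(z,t)=\sup_{z'\ne z}\frac{u(z',t)-\ip{X(z,t)}{z'}}{1-\ip z{z'}} .
\end{equation}
If $\sigma$ is a unit speed great circle with $\sigma(0)=z$ and $\sigma(s)=z'$, $0<s\le\pi$, the quotient equals
\begin{equation}\label{eq:average}
\frac1{1-\cos s}\int_0^s\sin(s-s')\,\fr\bigl(\dot\sigma(s'),\dot\sigma(s')\bigr)\,ds' .
\end{equation}
This extends continuously to $s=0$. Hence $R$ is continuous and $R\ge\max_lr_l$, with equality if the supremum in \eqref{eq:R} is not attained.

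By uniqueness, each mirror of $M_0$ is a mirror of $M_t$. By \eqref{eq:sym} the mirrors have exactly one common point, which is the centroid and the circumcentre of the body bounded by $M_t$. We take it as the origin. In particular $u>0$.

\begin{lemma}\label{lem:frame}
There are finitely many nonzero vectors $\mathbf n_j$, each normal to a mirror of $M_0$, such that $\sum_j\mathbf n_j\otimes\mathbf n_j=\mathrm{Id}$.
\end{lemma}

\begin{proof}
Let $G$ be the closed subgroup of $O(n+1)$ generated by the reflections in the mirrors. Split $\R^{n+1}$ into mutually orthogonal irreducible subspaces. A subspace invariant under a reflection either contains its normal or is orthogonal to it. So by \eqref{eq:sym} each summand contains a mirror normal $\mathbf n$. The vectors $g\mathbf n$, $g\in G$, are again mirror normals. By irreducibility, the Haar average of $g\mathbf n\otimes g\mathbf n$ is a positive multiple of the projection onto that summand. By Carath\'eodory's theorem this average is a finite convex combination. Rescale the vectors and add over the summands.
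\end{proof}

For coordinate mirrors one simply takes the standard basis. Put
\[
z_j=\ip z{\mathbf n_j},\qquad X_j=\ip X{\mathbf n_j},\qquad q_j=\frac{X_j}{z_j}.
\]
By symmetry $X_j$ vanishes on $\{z_j=0\}$, so $q_j$ is smooth on all of $\Sn$. If $z_j\ne0$, then $q_j$ is the quotient in \eqref{eq:R} for the mirror image $z'$ of $z$. By \eqref{eq:average} and continuity,
\begin{equation}\label{eq:q}
0<q_j\le R,\qquad\text{and also}\qquad\sum_jz_j^2=1,\quad\sum_jz_j^2q_j=u .
\end{equation}

\subsection{The evolution equations}
The following equations are standard; see \cite{AMZ}:
\begin{gather}
\cL u=u\tr A-(p+1)F,\qquad \cL F=F\tr A,\label{eq:uF}\\
\cL\fr_{il}=(p-1)F\delta_{il}-\fr_{il}\tr A-\ddot F(\nabla_i\fr,\nabla_l\fr).\label{eq:r}
\end{gather}
Since $\partial_tX=-Fz-\nabla F$ and $A^{il}\nabla_i\nabla_lX=-\nabla F-pFz$, we also have
\begin{equation}\label{eq:X}
\cL X=(p-1)Fz,\qquad\cL z=z\tr A .
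\end{equation}
Apply these equations and $\nabla_lX=r_l\mathbf e_l$ to $X_j=z_jq_j$. With $e_{lj}=\ip{\mathbf e_l}{\mathbf n_j}$, this gives
\begin{equation}\label{eq:qevol}
\begin{aligned}
z_j\nabla_lq_j&=(r_l-q_j)e_{lj},\\
z_j^2\cL q_j&=z_j^2\bigl((p-1)F-q_j\tr A\bigr)+2\sum_lA^l(r_l-q_j)e_{lj}^2 .
\end{aligned}
\end{equation}

\begin{lemma}[Evolution of the enclosing radius]\label{lem:R}
Let $t_0>0$. Let $\phi$ be a $C^2$ function near $(z_0,t_0)$ with $\phi\ge R$ for $t\le t_0$ and $\phi=R$ at $(z_0,t_0)$. Then there are numbers $\beta_l$ such that, at $(z_0,t_0)$,
\[
\nabla_l\phi=(R-r_l)\beta_l,\qquad
\cL\phi\le(p-1)F-R\tr A-2\sum_lA^l(R-r_l)\beta_l^2 .
\]
\end{lemma}

\begin{proof}
For $(z,t)$ near $(z_0,t_0)$ with $t\le t_0$, and for all $z'$,
\[
Z(z,z',t):=\phi(z,t)\bigl(1-\ip z{z'}\bigr)+\ip{X(z,t)}{z'}-u(z',t)\ge0 .
\]

Suppose first that $Z(z_0,z',t_0)=0$ for some $z'\ne z_0$. Put $\varpi=1-\ip{z_0}{z'}$ and $\beta_l=\ip{z'}{\mathbf e_l}/\varpi$. The reflection exchanging $z_0$ and $z'$ maps $\mathbf e_l$ to the orthonormal frame $\mathbf e_l'=\mathbf e_l+\beta_l(z_0-z')$ at $z'$. Primes denote quantities at $z'$, in this frame. The equation $\nabla_lZ=0$ reads $\nabla_l\phi=(R-r_l)\beta_l$. Using it and $Z=0$, we find
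\begin{gather*}
\nabla_l\nabla_lZ=\varpi\bigl(\nabla_l\nabla_l\phi-2\beta_l\nabla_l\phi\bigr)+R(1-\varpi)+\ip{\nabla_l\nabla_lX}{z'},\\
\nabla_l\nabla'_lZ=-(R-r_l),\qquad\nabla'_l\nabla'_lZ=R-\fr'_{ll}.
\end{gather*}
By \eqref{eq:euler} and \eqref{eq:X},
\begin{align*}
0&\ge\partial_tZ-\sum_lA^l(\nabla_l+\nabla_l')^2Z\\
&=\varpi\Bigl[\cL\phi-(p-1)F+R\tr A+2\sum_lA^l\beta_l\nabla_l\phi\Bigr]
+\Bigl[F'-F+\sum_lA^l(\fr'_{ll}-r_l)\Bigr].
\end{align*}
The last bracket is nonnegative because $F$ is convex. This proves the claim in this case.

Otherwise $R=r_1=\max_lr_l$ at $(z_0,t_0)$, and $\phi$ touches the largest eigenvalue of $\fr$ from above. If $r_l=R$, then \eqref{eq:average} is at most $r_l$ along both directions $\pm\mathbf e_l$. Its derivative at $s=0$ therefore vanishes, and $\nabla_l\phi=\nabla_l\fr_{ll}=0$. For such $l$ put $\beta_l=0$, and for the others put $\beta_l=\nabla_l\phi/(R-r_l)$. We have $\partial_t\phi\le\partial_t\fr_{11}$ and $\nabla_l\phi=\nabla_l\fr_{11}=\nabla_1\fr_{1l}$. The second variation formula for an extreme eigenvalue \cite[Lemma~5]{BCD} gives
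\[
\nabla_i\nabla_i\phi\ge\nabla_i\nabla_i\fr_{11}+2\sum_{r_l<R}\frac{(\nabla_i\fr_{1l})^2}{R-r_l}.
\]
We keep the last sum only for $i=1$. Since $F$ is convex, every term in the formula for the second derivative of a symmetric function \cite[Theorem~5.1]{And07} is nonnegative, and so
\[
\ddot F(\nabla_1\fr,\nabla_1\fr)\ge2\sum_{r_l<R}\frac{A^l-A^1}{R-r_l}(\nabla_1\fr_{1l})^2 .
\]
Inserting these inequalities into \eqref{eq:r} proves the claim.
\end{proof}

\section{The barrier functions}\label{sec:barrier}

A barrier depends on a level $a\in(0,1)$ and on parameters $m\ge3$, $\mu\in(0,1]$ and $\vt_1\in\{1-1/m,\,1\}$, with $a\le\vt_1$. These parameters will be chosen as functions of $a$ in the next two sections. For $\vt\in[0,1)$ we always write $\rho=1-\vt$. Define
\[
w(\vt)=\Lambda\vt^m\quad(\vt\le\vt_1),\qquad\Lambda=\mu a^{2-m}.
\]
If $\vt_1=1-1/m$, continue $w$ to $[\vt_1,1)$ as a $C^1$ function with $\rho w'$ constant. The continuation is in fact $C^2$, because $w''=mw'$ on both sides of $\vt_1$. Put
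\[
h(\vt)=\vt^2+w(\vt)-\epsilon\rho,\qquad\epsilon=\frac{(1+\mu)a^2}{1-a},\qquad
P=\rho w',\qquad L=\frac{(w')^2}{w''},
\]
with $L(0)=0$. The function $h$ is increasing and convex, and $h(a)=0$. Our test function is
\begin{equation}\label{eq:Psi}
\Psi_a=\sum_jz_j^2h(\vt_j),\qquad\vt_j=1-\frac{q_j}R\in[0,1).
\end{equation}

\begin{lemma}\label{lem:jensen}
Wherever $\Psi_a\le0$, we have
\[
R\le\frac u{1-a},\qquad\sum_jz_j^2\bigl(\vt_j^2+w(\vt_j)\bigr)\le\epsilon,\qquad
\sum_jz_j^2\vt_jh'(\vt_j)\ge ah'(a)+m\Psi_a .
\]
\end{lemma}

\begin{proof}
By \eqref{eq:q} and Jensen's inequality, $h(1-u/R)\le0$. This is the first claim, and the second is immediate. For the third, note that $\epsilon$, $2\vt$ and $w'$ are log-convex functions of $\log\vt$. So is their sum $h'$. Thus $E=\vt h''/h'$ is nondecreasing, and $0\le E(a)\le m-1$. The function $\vt h'-(1+E(a))h$ has derivative $(E-E(a))h'$, so its minimum is $ah'(a)$. Evaluate it at $\vt_j$, multiply by $z_j^2$, and sum.
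\end{proof}

Let $\theta(t)$ be a smooth function. We call $(z_0,t_0)$, $t_0>0$, a \emph{contact point} of $\Psi_a$ with $\theta$ if
\[
\Psi_a(z_0,t_0)=\theta(t_0)\le0,\qquad\text{and}\qquad\Psi_a\le\theta\ \text{ near }(z_0,t_0)\text{ for }t\le t_0 .
\]
At a contact point we use the following notation. For a fixed principal direction $\mathbf e_l$ and a number $\beta=\beta_l$, put
\begin{equation}\label{eq:notation}
x=\frac{r_l}R\in(0,1],\quad d=1-x,\quad e_j=e_{lj},\quad\zeta_j=\beta z_j,\quad y_j=(x-\rho_j)e_j-d\rho_j\zeta_j .
\end{equation}
By Lemma~\ref{lem:frame},
\begin{equation}\label{eq:sums}
\sum_je_j^2=1,\qquad\sum_je_j\zeta_j=0,\qquad\sum_j\zeta_j^2=\beta^2 .
\end{equation}
We omit the index $j$ inside sums over $j$. For a function $g$ of $\vt$ put
\[
B[g]=-2ge^2+2g'ey-g''y^2-2d(2g+\rho g')e\zeta-2d(g+\rho g')\zeta^2 .
\]

\begin{lemma}[The contact inequality]\label{lem:contact}
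At a contact point there are numbers $\beta_l$ such that
\begin{equation}\label{eq:contact}
\theta'\le-\frac{pF}R(S_*+m\theta)+\sum_lA^l\cQ_l ,
\end{equation}
where
\begin{align}
S_*&=a^2\Bigl[\gamma\bigl(1+(m-1)\mu\bigr)-(2-\gamma)\frac{1+\mu}{1-a}\Bigr],\label{eq:Sstar}\\
\cQ_l&=-2d^2(1+\beta^2)-2dx\sum_j\bigl[2\vt e\zeta+\vt(2-\vt)\zeta^2\bigr]+\sum_jB[w].\label{eq:Q}
\end{align}
Moreover,
\begin{align}
B[w]&\le(L-2w)e^2-2d\bigl[(2w+P)e\zeta+(w+P)\zeta^2\bigr],\label{eq:B1}\\
B[w]&\le2x(\vt w'-w)e^2 .\label{eq:B2}
\end{align}
\end{lemma}

\begin{proof}
Extend $w$ by zero to $\vt<0$. Since $h'>0$ near $[0,1)$, the equation
\begin{equation}\label{eq:phi}
\sum_jz_j^2h(1-q_j/\phi)=\theta(t)
\end{equation}
defines a $C^2$ function $\phi$ near the contact point. It equals $R$ there, and $\phi\ge R$ for $t\le t_0$. Let $\beta_l$ be given by Lemma~\ref{lem:R}, and regard $\rho_j=q_j/\phi$ as a function. By \eqref{eq:qevol} and Lemma~\ref{lem:R}, at the contact point $z_j\nabla_l\rho_j=y_j$ and
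\[
z_j^2\cL\rho_j\ge\frac{(p-1)F}Rz_j^2\vt_j+\sum_lA^l\bigl[2(x-\rho_j)e_j^2+2d\rho_j\zeta_j^2+2d\zeta_jy_j\bigr].
\]
Also $\cL z_j^2=2\sum_lA^l(z_j^2-e_j^2)$, and $(p-1)F/R=\gamma\sum_lA^lx$. Applying $\cL$ to \eqref{eq:phi}, we get $\theta'\le\sum_lA^l\mathcal E_l$ with
\[
\mathcal E_l=\sum_j\Bigl[2h(z^2-e^2)-\gamma xz^2\vt h'-2h'\bigl((x-\rho)e^2+d\rho\zeta^2+d\zeta y\bigr)+4h'ey-h''y^2\Bigr].
\]
Applying $\nabla_l$ to \eqref{eq:phi} and multiplying by $\beta$ gives $\sum_jh'\zeta y=2\sum_jhe\zeta$. Use this, the relation $(x-\rho)e=y+d\rho\zeta$, and $\sum_jh\zeta^2=\beta^2\theta$. The result is
\[
\mathcal E_l=2(1+d\beta^2)\theta-\gamma x\sum_jz^2\vt h'+\sum_jB[h].
\]
The first term is nonpositive. Since $\vt e-y=d(e+\rho\zeta)$, direct substitution gives
\[
B[-\rho]=2xe^2,\qquad B[\vt^2]=-2d^2(e+\zeta)^2-2dx\bigl[2\vt e\zeta+\vt(2-\vt)\zeta^2\bigr].
\]
Hence $\sum_jB[h]=2\epsilon x+\cQ_l$. Now \eqref{eq:contact} follows from Lemma~\ref{lem:jensen}, since $\sum_lA^lx=pF/R$ and $S_*=\gamma ah'(a)-2\epsilon$.

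Inequality \eqref{eq:B1} follows from $2w'ey-w''y^2\le Le^2$. Inequality \eqref{eq:B2} follows from the identity
\[
B[w]=2x(\vt w'-w)e^2-2d(w+P)(e+\zeta)^2-w''y^2 .\qedhere
\]
\end{proof}

In each of the next two sections we choose the parameters so that, for some $\delta>0$ independent of $a$,
\begin{equation}\label{eq:key}
\theta'\le-\frac{pmF}R\,(2\delta a^2+\theta)\qquad\text{at every contact point of }\Psi_a\text{ with }\theta .
\end{equation}

\section{The estimate for high degree}\label{sec:high}

Let $p\ge100$, so that $\gamma\ge0.99$. Take $\vt_1=1-1/m$ and
\begin{equation}\label{eq:choice1}
(m,\mu)=
\begin{cases}
\bigl(2.1/(1-a),\ 1\bigr),&0.3\le a<1,\\
(3,\ 10a/3),&0.06\le a\le0.3,\\
(3,\ 1/5),&0<a\le0.06 .
\end{cases}
\end{equation}
For $a\ge0.06$ we have $\Lambda=a_m^{2-m}$, where $a_m=1-2.1/m$. For $a\le0.06$ we have $\Lambda\ge10/3$. In all cases $\Lambda>2$. Put $S=0.028\,ma^2$ and, for $s\in\R$,
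\[
N=Ps(1-s)+ws(2-s),\qquad b=2\vt s-\vt(2-\vt)s^2,
\]
\[
\Delta=
\begin{cases}
(1+s)^2,&a\ge0.06,\\
(1+0.69s)^2+0.52\,\epsilon^{-1}\vt^2s^2,&a<0.06 .
\end{cases}
\]

\begin{lemma}[The algebraic inequality]\label{lem:algebra}
For all $\vt\in[0,1)$, $s\in\R$ and $d=1-x\in[0,1]$,
\[
G:=L-2w+2d(N+xb)-2d^2\Delta\le xS .
\]
\end{lemma}

\begin{proof}
\emph{Reductions.} On $[\vt_1,1)$ both $P$ and $L$ equal the constant $P_1=\Lambda(1-1/m)^{m-1}>1/2$. There
\[
\partial_\vt G\le-\frac{2P_1}\rho\bigl(x+d(1-s)^2\bigr)+4dxs(1-\rho s)\le\frac{x(1-2P_1)}\rho\le0 .
\]
So we may assume $0<\vt\le\vt_1$. Then
\[
2w-L=\tfrac12\omega^2w,\qquad\omega^2:=\frac{2(m-2)}{m-1}\in[1,2).
\]
We may also assume $s\ge0$, since otherwise $N,b\le0$. We shall find $\Gamma_1,\Gamma_2>0$, independent of $s$, with $N\le\Gamma_1\sqrt\Delta$ and $b\le\Gamma_2\sqrt\Delta$. Writing $N+xb=dN+x(N+b)$ and completing squares, we see that it suffices to prove
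\begin{equation}\label{eq:criterion}
\Gamma_1^2\le\omega^2w,\qquad(\Gamma_1+\Gamma_2)^2\le\omega^2w+2S .
\end{equation}
We do so in all cases but the first, where we argue slightly differently.

\medskip
\noindent\emph{Bounds for $a\ge0.06$.} For $s\ge0$, the maxima of $s(1-s)$, $s(2-s)$ and $s(3-2s)$, each divided by $1+s$, are
\[
3-2\sqrt2<0.1716,\qquad4-2\sqrt3<0.5359,\qquad7-2\sqrt{10}<0.6755 .
\]
We have $N=(P-w)s(1-s)+ws(3-2s)$ with $P\ge w$, and $b=2\vt\rho s(1-s)+\vt^2s(2-s)$. So we may take
\[
\Gamma_1=0.1716P+0.5039w,\qquad\Gamma_2=\vt c_\vt,\qquad c_\vt=0.3432+0.1927\vt .
\]
Let $v=\sqrt w/\vt=(\vt/a_m)^{(m-2)/2}$. The product $m\rho v$ is largest when $m\rho=2$. At that point $v^2=(1-\frac{0.1}{m-2})^{2-m}\le10/9$, by Bernoulli's inequality. Thus $m\rho v\le2.1082$, and
\begin{equation}\label{eq:Gamma1}
\frac{\Gamma_1}{\sqrt w}=0.5039v+m\rho v\Bigl(0.1716-\frac{0.5039}m\Bigr)\le0.5039v+b_m,\qquad b_m:=0.3618-\frac{1.0623}m .
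\end{equation}
Next we use the classical inequality $(1+1/t)^t\le\mathrm e\,\frac{2t+1}{2t+2}$ for $t>0$, which follows by expanding the logarithms of both sides in powers of $1/(t+1)$. With $t=m-2$ and $\vt\le\vt_1$, it gives
\[
v^2\le\frac{10}9\Bigl(1+\frac1{m-2}\Bigr)^{m-2}\le V^2,\qquad V:=\Bigl[\frac{5\mathrm e}9\Bigl(1+\frac{\omega^2}2\Bigr)\Bigr]^{1/2}.
\]
Since $1/m=1-2/(4-\omega^2)$, both $V$ and $b_m$ are convex functions of $\omega\in[1,\sqrt2]$. At the two endpoints, $(V,b_m)$ equals $(1.5050\ldots,0.0077)$ and $(1.7379\ldots,0.3618)$. Checking these endpoints gives $0.5039V+b_m\le0.88\omega$, and therefore
\begin{equation}\label{eq:088}
\Gamma_1\le0.88\,\omega\sqrt w .
\end{equation}

\medskip
\noindent\emph{Case 1: $a\ge0.06$ and $\vt\ge a_m$.} Here $\vt\ge0.3$ and $1\le v\le V$. Put $\chi=0.273\vt$. We claim that
\begin{equation}\label{eq:case1}
\frac{\Gamma_1+\Gamma_2}{\sqrt w}\le0.5039V+b_m+\frac{c_\vt}V\le\omega\sqrt{1+\chi}.
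\end{equation}
The first inequality holds because the convex function $0.5039v+c_\vt/v$ is no larger at $v=1$ than at $v=V$. This function is increasing for $v\ge1.5$. Hence the middle expression minus the right-hand side is convex in $\omega\in[1,\sqrt2]$ for fixed $\vt$. It is also convex in $\vt\in[0.3,1]$ for fixed $\omega$. It remains to check four corners:
\[
\begin{array}{c|cccc}
(\omega,\vt)&(1,0.3)&(1,1)&(\sqrt2,0.3)&(\sqrt2,1)\\\hline
\text{middle, at most}&1.033&1.123&1.469&1.546\\
\text{right, at least}&1.040&1.128&1.470&1.595
\end{array}
\]
This proves \eqref{eq:case1}.

The function $(2-\vt)c_\vt^2$ is log-concave and exceeds $0.273$ at $\vt=0.3$ and at $\vt=1$. So $b\le\vt/(2-\vt)\le\Gamma_2^2/\chi$. For any $t\in[0,1]$ we have $2dx\le2(1-t)d+t^2/2$. Multiplying by $\max(b,0)$ and completing the square, we obtain
\[
2G\le-\omega^2w+\bigl(\Gamma_1+(1-t)\Gamma_2\bigr)^2+t^2\Gamma_2^2/\chi .
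\]
If $\Gamma_2\ge\chi\Gamma_1$, choose $t$ with $t\Gamma_2=\chi(\Gamma_1+\Gamma_2)/(1+\chi)$. The last two terms then add up to $(\Gamma_1+\Gamma_2)^2/(1+\chi)$, and $G\le0$ by \eqref{eq:case1}. Otherwise choose $t=1$. They then add up to at most $1.273\,\Gamma_1^2$, and $G\le0$ by \eqref{eq:088}.

\medskip
\noindent\emph{Case 2: $a\ge0.3$ and $\vt\le a_m=a$.} Now $v\le1$. By \eqref{eq:Gamma1} and $2c_\vt v\le c_\vt^2+v^2$,
\[
\frac{(\Gamma_1+\Gamma_2)^2}{\vt^2}\le(c_\vt+b_mv+0.5039v^2)^2\le(1+b_m)c_\vt^2+v^2\bigl[b_m+0.5401+(b_m+0.5039)^2\bigr].
\]
As functions of $1/m\in[0,1/3]$, the bracket is convex and $\omega^2$ is concave. At the endpoints the bracket is at most $1.66$ and $0.81$, while $\omega^2$ equals $2$ and $1$. So the bracket is at most $\omega^2$. Since $\vt\le1-2.1/m$, we have $c_\vt\le0.536(1-\frac3{4m})$. Also $1+b_m\le1.362(1-\frac3{4m})$, and $(1-\frac3{4m})^3\le9m/64$. Hence $(1+b_m)c_\vt^2\vt^2\le0.056\,ma^2=2S$. Together with \eqref{eq:088}, this gives \eqref{eq:criterion}.

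\medskip
In the remaining cases $m=3$ and $\omega=1$. Put $\xi=\Lambda\vt$. Then $\vt\le0.3\xi$, $\Lambda^2w=\xi^3$ and $2\Lambda^2S=0.168\mu^2\ge0.00672$.

\medskip
\noindent\emph{Case 3: $0.06\le a\le0.3$ and $\vt\le a_3=0.3$.} Here $\xi\le1$ and $\Gamma_1\le0.515\,\vt\xi$. Thus $\Lambda(\Gamma_1+\Gamma_2)\le\xi(0.344+0.573\xi)$, and
\[
\Lambda^2\bigl[(\Gamma_1+\Gamma_2)^2-w\bigr]\le\xi^2(0.12-0.27\xi)\le0.004 .
\]
Together with \eqref{eq:088}, this gives \eqref{eq:criterion}.

\medskip
\noindent\emph{Case 4: $a<0.06$.} Here $\Lambda^2\epsilon\le0.052$. Since $5.29\,s(1-s)\le1+0.69s$, we have
\[
\Delta\ge(27.9+10\xi^2)\,s^2(1-s)^2\qquad(0\le s\le1).
\]
As $\Delta$ increases for $s\ge0$, replacing $s$ by $C_2s/C_1$ shows that
\[
C_1s-C_2s^2\le\frac{C_1^2}{C_2}\Bigl(\frac\Delta{27.9+10\xi^2}\Bigr)^{1/2}\qquad(s\ge0,\ 0<C_2\le C_1).
\]
Apply this to $N=\Lambda\vt^2[(3-\vt)s-(3-2\vt)s^2]$ and to $b$, using $\vt\le\min(2/3,\,0.3\xi)$. We may take
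\[
\Lambda\Gamma_1=\frac{3.3\xi^2}{\sqrt{27.9+10\xi^2}},\qquad\Lambda\Gamma_2=\frac{2\xi+0.45\xi^2}{\sqrt{27.9+10\xi^2}} .
\]
The first inequality in \eqref{eq:criterion} becomes $10.89\xi\le27.9+10\xi^2$, which is true. The second follows from
\[
4\xi^2+15\xi^3+14.07\xi^4\le(\xi^3+0.00672)(27.9+10\xi^2).
\]
This holds because $14.07\xi^4\le5\xi^3+10\xi^5$ and $4\xi^2\le7.9\xi^3+0.16$.
\end{proof}

\begin{lemma}\label{lem:high}
If $p\ge100$, the barriers \eqref{eq:choice1} satisfy \eqref{eq:key} with $\delta=4\cdot10^{-5}$.
\end{lemma}

\begin{proof}
By \eqref{eq:sums} and Lemma~\ref{lem:jensen},
\[
1+\beta^2=\sum_j(e-\zeta)^2,\qquad1+\beta^2\ge\sum_j\bigl[(e-0.69\zeta)^2+0.52\,\epsilon^{-1}\vt^2\zeta^2\bigr].
\]
Insert the first relation into \eqref{eq:Q} if $a\ge0.06$, and the second otherwise. With \eqref{eq:B1}, this bounds $\cQ_l$ by a sum of quadratic forms in the pairs $(e_j,\zeta_j)$. For $\zeta_j=-se_j$ the $j$-th form equals $Ge_j^2$. By Lemma~\ref{lem:algebra}, and by continuity if $e_j=0$, it is at most $xSe_j^2$. Hence $\cQ_l\le xS$ and $\sum_lA^l\cQ_l\le pFS/R$.

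It remains to show that $S_*\ge0.02808\,ma^2$. For $a\ge0.3$, \eqref{eq:Sstar} gives $S_*\ge(0.99-2.02/2.1)ma^2$, which suffices. For $a\le0.3$ we have $a\le0.3\mu$, so
\[
\frac{S_*}{a^2}\ge0.99(1+2\mu)-1.01\,\frac{1+\mu}{1-0.3\mu}.
\]
The right-hand side is concave in $\mu\in[0.2,1]$. Its values at the endpoints are $0.0966\ldots$ and $0.08428\ldots$, and both exceed $3\times0.02808$.
\end{proof}

\section{The estimate for large \texorpdfstring{$k$}{k}}\label{sec:largek}

For $p$ close to one we need a steeper barrier, and we no longer estimate each $\cQ_l$ by $xS_*$. Instead we show that the excess is bounded by a quadratic form of rank two in $\mathbf e_l$. Condition \eqref{eq:spread} makes its contribution small. Put $\gamma_1=1-1/p_1$ and $D=8/\gamma_1$, and take
\begin{equation}\label{eq:choice2}
\vt_1=1,\qquad\mu=1,\qquad m=\frac D{1-\max(a,1/2)} .
\end{equation}
In this section constants depend only on $p_1$.

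\begin{lemma}\label{lem:largek}
There is $k_0=k_0(p_1)$ such that, if $p\ge p_1$ and \eqref{eq:spread} holds, the barriers \eqref{eq:choice2} satisfy \eqref{eq:key} with $\delta=\gamma_1/8$.
\end{lemma}

\begin{proof}
Since $1/(1-a)\le m/D$, \eqref{eq:Sstar} gives $S_*\ge\gamma_1ma^2/2$. By \eqref{eq:Q}, \eqref{eq:B1} and $2w-L\ge w/2$,
\begin{equation}\label{eq:Qk}
\cQ_l\le-2d^2(1+\beta^2)-\frac12\sum_jwe^2-2d\sum_j(2w+P+2x\vt)e\zeta .
\end{equation}
Let $J=\{j:\vt_j\le9Da\}$.

Suppose $j\notin J$. Then $a<1/2$, $m=2D$, $\epsilon\le4a^2$ and $w\ge\vt^2$. So $2w+P+2x\vt\le(m+4)w/\vt\le w/(3a)$, and
\[
2d(2w+P+2x\vt)|e\zeta|\le\frac12we^2+\frac{d^2w\zeta^2}{4a^2}.
\]
By Lemma~\ref{lem:jensen}, the last terms add up over $j\notin J$ to at most $d^2\beta^2$.

For $j\in J$ we have $2w+P+2\vt\le Ca$. This is clear for $a\le1/2$, where $m=2D$. For $a\ge1/2$ it holds because $w,P\le\Lambda\le a^{-D/(1-a)}\le\mathrm e^{2D}$. Put
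\[
g_1=\sum_{j\in J}(2w+P)(\vt_j)\,z_j\mathbf n_j,\qquad g_2=\sum_{j\in J}2\vt_jz_j\mathbf n_j .
\]
These vectors do not depend on $l$, and $|g_1|+|g_2|\le Ca$ by Lemma~\ref{lem:frame}. The indices in $J$ contribute $-2d\beta\ip{g_1+xg_2}{\mathbf e_l}$ to the last term of \eqref{eq:Qk}. Absorbing $\beta$ into the remaining $d^2\beta^2$, we obtain
\begin{equation}\label{eq:rank}
\cQ_l\le-2d^2+2\ip{g_1}{\mathbf e_l}^2+2\ip{g_2}{\mathbf e_l}^2 .
\end{equation}

We claim that there is $c>0$ such that $\cQ_l\le0$ whenever $x\le c/m$. By \eqref{eq:rank} there is $a_*>0$ such that $\cQ_l\le0$ if $a\le a_*$ and $x\le1/2$. If $a\ge a_*$, then $\Lambda\le C$. In that case \eqref{eq:Q}, \eqref{eq:B2} and $-2\vt e\zeta-\vt(2-\vt)\zeta^2\le e^2$ give
\[
\cQ_l\le-2d^2+2x(1+m\Lambda).
\]
This proves the claim.

Condition \eqref{eq:spread} says that $A^lr_l\le pF/k_0$. So $A^l\le pmF/(ck_0R)$ in each direction with $\cQ_l>0$. Summing \eqref{eq:rank} over these directions,
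\[
\sum_lA^l\cQ_l\le\frac{2pmF}{ck_0R}\bigl(|g_1|^2+|g_2|^2\bigr)\le\frac{pmF}R\cdot\frac{Ca^2}{k_0}.
\]
Choose $k_0\ge4C/\gamma_1$ and apply \eqref{eq:contact}.
\end{proof}

\section{Exponential decay}\label{sec:decay}

Assume the hypotheses of Theorem~\ref{thm:main} or Theorem~\ref{thm:largek}, and use the corresponding barriers, so that \eqref{eq:key} holds. Constants may now depend on $n$, $f$, $p$ and $M_0$. Write $u_-(t)$ and $u_+(t)$ for the minimum and maximum of $u(\cdot,t)$, and put
\[
\lambda(t)=\bigl((p+1)(T-t)\bigr)^{-\frac1{p+1}},\qquad\tau=\log\lambda,\qquad\text{so that}\quad\frac{d\tau}{dt}=\lambda^{p+1}.
\]

\begin{lemma}[Preservation]\label{lem:preserve}
If $\Psi_a<0$ on $\Sn$ at time $t_1$, then $\Psi_a<0$ on $\Sn\times[t_1,T)$.
\end{lemma}

\begin{proof}
Choose a constant $\theta\in(-\delta a^2,0)$ with $\theta>\max\Psi_a(\cdot,t_1)$. At the first time when $\Psi_a$ reaches $\theta$ there would be a contact point, and \eqref{eq:key} would give $0<0$.
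\end{proof}

Choose $a_0<1$ larger than all values of the $\vt_j$ at $t=0$. Then $\Psi_{a_0}<0$ at $t=0$, and hence on $[0,T)$.

\begin{lemma}[The $C^0$ and $C^2$ estimates]\label{lem:C2}
The hypersurfaces $M_t$ contract to the origin as $t\to T$, and
\[
\lambda u_-\le1\le\lambda u_+,\qquad\lambda R\le C,\qquad C^{-1}\le\lambda r_l\le C .
\]
\end{lemma}

\begin{proof}
Every value of $R(\cdot,t)$ is at least the circumradius $u_+(t)$. Applying Lemma~\ref{lem:jensen} at a minimum point of $u$, we see that
\begin{equation}\label{eq:ratio}
\Psi_a(\cdot,t)\le0\quad\Longrightarrow\quad(1-a)u_+(t)\le u_-(t).
\end{equation}
Taking $a=a_0$ here and in Lemma~\ref{lem:jensen} gives $u_+\le Cu_-$ and $r_l\le R\le Cu_-$.

We bound the speed by Tso's method \cite{Tso}. Fix $t_1<T$, put $u_0=u_-(t_1)/2$, and let $Q=F/(u-u_0)$ on $[0,t_1]$. Then $F\ge u_0Q$. By \eqref{eq:uF} and \eqref{eq:euler}, at a spatial maximum of $Q$,
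\[
\partial_tQ\le(p+1)Q^2-\frac{u_0Q\tr A}{u-u_0}\le Q^2\bigl(p+1-pu_0^{1+1/p}Q^{1/p}\bigr).
\]
Thus $Q\le Cu_0^{-p-1}$. So $F\le Cu_-^{-p}$ at every time, that is, $f_*(\fr/u_-)\ge c$. Since $f_*$ vanishes on $\partial\Gamma_+$, it follows that $cu_-\le r_l\le Cu_-$.

If $u_-$ stayed bounded below, \eqref{eq:support} would be uniformly parabolic and concave in $\nabla^2u$ up to time $T$. The Evans--Krylov and Schauder estimates \cite{Kry} would then extend the solution past $T$. So $u_-\to0$, and hence $u_+\to0$. Comparison with the sphere of radius $1/\lambda(t)$, which vanishes at the origin at time $T$, gives $\lambda u_-\le1\le\lambda u_+$. The remaining assertions follow.
\end{proof}

\begin{lemma}[Change of level]\label{lem:level}
There is $\eta\in(0,1)$ such that, for every $a\in(0,a_0]$, the inequality $\Psi_a\le-\delta a^2/2$ at a point implies $\Psi_{\eta a}<0$ at that point.
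\end{lemma}

\begin{proof}
We indicate the level by a subscript. For $a\le0.06$ the parameters $m,\mu,\vt_1$ are constant, in both \eqref{eq:choice1} and \eqref{eq:choice2}. There $w_{\eta a}=\eta^{2-m}w_a$, $\epsilon_{\eta a}\ge\eta^3\epsilon_a$ and $\epsilon_a\le4a^2$. Hence
\[
\eta^{m-2}h_{\eta a}\le h_a+4(1-\eta^{m+1})a^2 ,
\]
and any $\eta$ close enough to $1$ works.

On compact ranges of $a$ all coefficients in $h_a$ are continuous in $a$, including the positive coefficient of $\log(1/\rho)$ when it occurs. So
\[
|h_{\eta a}-h_a|\le o(1)\,(1+|h_a|)\qquad\text{as }\eta\to1,
\]
uniformly in $\vt\in[0,1)$ and $a\in[0.06,a_0]$. Since $h_a\ge-\epsilon_a$, we have $\sum_jz_j^2|h_a(\vt_j)|\le2\epsilon_a$ wherever $\Psi_a\le0$. There $\Psi_{\eta a}\le\Psi_a+o(1)$, which proves the lemma.
\end{proof}

\begin{lemma}[Exponential decay of the eccentricity]\label{lem:decay}
There are $c,C>0$ such that $|\lambda u-1|\le Ce^{-c\tau}$.
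\end{lemma}

\begin{proof}
Since $r_l\le R$, Lemma~\ref{lem:C2} gives $F/R\ge R^{-p-1}\ge c_0\lambda^{p+1}$ for some $c_0>0$. Suppose that $a\le a_0$ and that $\Psi_a<0$ at $\tau=\tau_1$. On $[\tau_1,\tau_1+1/c_0]$ put
\[
\theta=-\tfrac12c_0\delta a^2(\tau-\tau_1)\ge-\tfrac12\delta a^2 .
\]
If $\Psi_a$ reached $\theta$, then at the first such time \eqref{eq:key} would give
\[
-\tfrac12c_0\delta a^2\lambda^{p+1}=\frac{d\theta}{dt}\le-c_0\delta a^2\lambda^{p+1},
\]
which is impossible. So $\Psi_a<-\delta a^2/2$ at $\tau_1+1/c_0$. By Lemmas~\ref{lem:level} and~\ref{lem:preserve}, $\Psi_{\eta a}<0$ from then on.

By induction, $\Psi_{\eta^ia_0}<0$ for $\tau\ge\tau(0)+i/c_0$. Now \eqref{eq:ratio} gives $u_+/u_-\le1+Ce^{-c\tau}$, and the lemma follows from $\lambda u_-\le1\le\lambda u_+$.
\end{proof}

\section{Proof of Theorems}\label{sec:proof}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:largek}]
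By Lemmas~\ref{lem:high} and~\ref{lem:largek}, the results of Section~\ref{sec:decay} apply in both cases. In particular $M_t$ contracts to the origin at time $T$. For $t_1$ close to $T$, the function
\[
\lambda(t_1)\,u\bigl(z,\ t_1+\lambda(t_1)^{-p-1}s\bigr),\qquad-1\le s\le0,
\]
solves \eqref{eq:support}. By Lemma~\ref{lem:C2} it is bounded, and its principal radii lie in a fixed compact subset of $\Gamma_+$. The equation is therefore uniformly parabolic and concave. The Evans--Krylov and Schauder estimates give
\[
\|\lambda(t)u(\cdot,t)\|_{C^i(\Sn)}\le C_i,\qquad i=0,1,2,\dots,
\]
uniformly in $t$. Interpolating with Lemma~\ref{lem:decay}, we obtain
\[
\|\lambda u-1\|_{C^i(\Sn)}\le C_ie^{-c_i\tau}
\]
for every $i$. Thus the normalized hypersurfaces converge smoothly and exponentially to the unit sphere.

Finally, let $f=(\sigma_k/\binom nk)^{1/k}$. Then $f_*$ is a multiple of $(\sigma_n/\sigma_{n-k})^{1/k}$, which is concave. It vanishes on $\partial\Gamma_+$, since $f_*^k\le C\,r_{\min}r_{\max}^{k-1}$. Moreover $\kappa_i\,\partial\sigma_k/\partial\kappa_i\le\sigma_k$, so \eqref{eq:spread} holds when $k\ge k_0$. The flow by $\sigma_k^\alpha$ differs from \eqref{eq:flow} with $p=k\alpha$ only by a constant rescaling of time. This proves the last assertion of each theorem.
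\end{proof}

\end{document}
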